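\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hbs}{\mathcal{H}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\spn}{span}

\title{Non-stationary Douglas-Rachford and ADMM: sweeping stepsizes and root-exponential convergence for nonsmooth convex problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the choice of stepsizes alone makes the Douglas-Rachford (DR) method converge like $\exp(-c\sqrt n)$ on a large class of nonsmooth convex problems, without strong convexity or any growth condition.
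The iteration is unmodified. Its stepsizes are fixed in advance and sweep up and down through the powers of two.
The class contains all sums of convex functions of linear forms, among them linear and quadratic programs, the LASSO, logistic regression and convex network flows.
For these, a residual of size $\varepsilon$ is reached in $\mathcal O(\kappa^2\log^2(1/\varepsilon))$ iterations, where $\kappa$ is determined by the linear forms and does not depend on the convex functions.
Neither exponent can be lowered, and stepsizes that are bounded from above or from below give at best a polynomial rate on this class.
The result carries over to the alternating direction method of multipliers (ADMM). For problems on graphs, the number of iterations is polynomial in the dimension and in $\log(1/\varepsilon)$.
\end{abstract}

\textbf{AMS:} 90C25, 65K05, 65J15, 47H05

\section{Introduction}\label{sec:intro}
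This paper is about the speed of the Douglas-Rachford (DR) method for the problem
\begin{equation}\label{eq:problem}
\min_{x\in\Hbs}\ f(x)+g(x),
\end{equation}
where $f$ and $g$ are proper, closed and convex functions on a real Hilbert space $\Hbs$.
We assume throughout that there is a pair $(u^*,b^*)$ with $b^*\in\partial g(u^*)$ and $-b^*\in\partial f(u^*)$, and we fix one.

The method goes back to~\cite{DR,LM}. We use the non-stationary form studied by Lorenz and Tran-Dinh~\cite{LT}.
Given $b^{-1}\in\partial g(u^{-1})$ and stepsizes $t_n>0$, it computes for $n\ge0$
\begin{equation}\label{eq:DR}
\left\{\begin{aligned}
a^n&\in\partial f(v^n), & v^n+t_na^n&=u^{n-1}-t_nb^{n-1},\\
b^n&\in\partial g(u^n), & u^n+t_nb^n&=v^n+t_nb^{n-1}.
\end{aligned}\right.
\end{equation}
Each line is one proximal step. The scheme is also ADMM with penalty $1/t_n$ for minimizing $f(v)+g(u)$ subject to $v=u$.
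Progress is measured by the residuals $p^n:=u^n-v^n$ and $d^n:=a^n+b^n$. If both vanish, then $u^n$ solves~\eqref{eq:problem}. They satisfy
\begin{equation}\label{eq:increments}
u^{n-1}-u^n=t_nd^n,\qquad b^{n-1}-b^n=p^n/t_n.
\end{equation}
We write $R^2:=\norm{u^{-1}-u^*}^2+\norm{b^{-1}-b^*}^2$ for the initial error.

Two different effects can make~\eqref{eq:DR} slow:
\begin{itemize}
\item \textit{Scale:} By~\eqref{eq:increments}, flat parts of the primal objective call for large stepsizes, and flat parts of the dual objective call for small ones. A single problem may have both, and the relevant scales change as the iterates move.
\item \textit{Angle:} If $f$ and $g$ are the indicator functions of two subspaces with Friedrichs angle $\theta$, then the stationary method has the rate $\cos\theta$, whatever the stepsize~\cite{BBNPW}.
\end{itemize}
The aim of~\cite{LT} was a stepsize rule that needs no tuning. That paper proves convergence for its rule and leaves the speed of the non-stationary method open. We ask how much can be gained from the stepsizes. For a large class of problems, the answer is that they remove the first effect, up to a logarithm, and cannot remove the second.

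\textbf{Our contribution:}
We hold the stepsize fixed on blocks of $m$ iterations and let it run through the values
\[
2;\quad 1,\ \tfrac12,\ \tfrac14;\quad \tfrac12,\ 1,\ 2,\ 4,\ 8;\quad 4,\ 2,\ 1,\ \tfrac12,\ \tfrac14,\ \tfrac18,\ \tfrac1{16};\quad\dots
\]
We measure the angle effect by a constant $\kappa$ (Definition~\ref{def:stable}). If $m$ is a large enough multiple of $\kappa^2$, our main result, Theorem~\ref{th:main}, gives
\begin{equation}\label{eq:intro-rate}
\norm{p^n}^2+\norm{d^n}^2\le(3/4)^sR^2\qquad\text{for } n=ms(s+1),\quad s=1,2,\dots
\end{equation}
A variant with growing blocks uses no information about the problem and is almost as fast.
The constant $\kappa$ is finite whenever $f$ and $g$ are finite sums of convex functions of linear forms on $\R^q$. It then depends only on the linear forms (Theorem~\ref{th:ridge}). Hence right-hand sides, cost vectors, regularization parameters and the shape of the loss functions enter~\eqref{eq:intro-rate} only through $R$.
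Theorem~\ref{th:lower} shows that no stepsize rule improves on the order $\exp(-c\sqrt n)$, and that the factor $\kappa^2$ is needed as well.

The results have three limitations. They concern subdifferentials and not general monotone operators. The constant $\kappa$ is polynomial in the dimension for problems on graphs, but it can be very large for general matrices. Our numerical constants are large, and we make no claim about practical performance.

\textbf{Paper organization:}
Section~\ref{sec:ridge} introduces $\kappa$ and bounds it for sums of convex functions of linear forms. Section~\ref{sec:descent} proves a descent estimate for varying stepsizes, and Section~\ref{sec:rule} derives the rate from it. Section~\ref{sec:admm} treats ADMM. Section~\ref{sec:examples} contains examples and lower bounds.

\subsection{State of the art}
With a constant stepsize, the DR method converges weakly~\cite{LM,Svaiter} and its squared residual is $o(1/n)$~\cite{DY}, see also~\cite{HY}.
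If one of the functions is $\mu$-strongly convex and $L$-smooth, then the best constant stepsize needs on the order of $\sqrt{L/\mu}$ iterations per digit in the worst case~\cite{GB}.

Adaptive rules include residual balancing~\cite{HYW}, spectral estimates~\cite{XFG}, and the quotient $\norm{u^n}/\norm{b^n}$ of~\cite{LT}.
The convergence theorems in~\cite{HYW,LT,ABDT} require the stepsizes to settle at a positive limit.
Penalties that grow linearly give the rate $\mathcal O(1/n^2)$ under partial strong convexity~\cite{TT}.
The example in Section~\ref{sec:motivating} shows that stepsizes of these kinds cannot give more than a polynomial rate on our class.

Geometrically spaced stepsizes are as old as the method. They were used for linear elliptic difference equations in~\cite{PR,DR}. That analysis diagonalizes two commuting matrices~\cite{BV}, and Widlund~\cite{Widlund} treated certain non-commuting ones. We borrow the geometric spacing from this work, but spectral arguments are not available for nonsmooth problems. The order $\exp(-c\sqrt n)$ is familiar from rational approximation~\cite{Newman}.

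Complexity bounds that depend mainly on the constraint matrix are known for other algorithms. They rest on proximity theorems~\cite{CGST,HS} or on the boundedness of weighted projections~\cite{Stewart,Todd,VY}, and Section~\ref{sec:ridge} adapts these ideas.
Hochbaum and Shanthikumar~\cite{HS} solve separable convex programs through a sequence of linear programs.
Among first-order methods for linear programs, restarted primal-dual methods converge at a linear rate given by a sharpness constant~\cite{AHLL}, which depends on all the data.
The closest result is due to Cole, Hertrich, Tao and V\'egh~\cite{CHTV}. They solve linear programs in a number of gradient steps that is polynomial in the dimension, in a circuit imbalance measure of the matrix, and in the logarithms of the other data and of $1/\varepsilon$. Their method has an outer loop that modifies the problem.
We obtain a bound of this type for arbitrary convex functions of linear forms, and for the plain iteration~\eqref{eq:DR}.

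\subsection{A motivating example}\label{sec:motivating}
On $\R^2$, let $f(x)=\tfrac14x_1^4+\tfrac34|x_2|^{4/3}$, and let $g$ be the indicator function of the line $x_2=0$.
Start at $u^{-1}=(1,0)$ and $b^{-1}=(0,1)$. Then $u^n=(\xi_n,0)$ and $b^n=(0,\eta_n)$, where
\[
\xi_n+t_n\xi_n^3=\xi_{n-1},\qquad \eta_n+\eta_n^3/t_n=\eta_{n-1},
\]
and the residuals have the norms $\norm{d^n}=\xi_n^3$ and $\norm{p^n}=\eta_n^3$.
From $1-(1+x)^{-2}\le2x$ we get $\xi_n^{-2}\le\xi_{n-1}^{-2}+2t_n$ and $\eta_n^{-2}\le\eta_{n-1}^{-2}+2/t_n$. Hence
\[
\norm{d^n}\ge\Big(1+2\sum_{i=0}^nt_i\Big)^{-3/2},\qquad
\norm{p^n}\ge\Big(1+2\sum_{i=0}^n\frac1{t_i}\Big)^{-3/2}.
\]
If the stepsizes are bounded from above, or bounded away from zero, then one residual stays above a multiple of $n^{-3/2}$. This covers all constant, convergent and monotone sequences.
A faster method has to return to ever larger and ever smaller stepsizes.

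The difficulty is that the usual Lyapunov function of the method can double whenever the stepsize is doubled or halved. We therefore need a different one.

\section{Analysis of sums of convex functions of linear forms}\label{sec:ridge}

\subsection{A stability property that is independent of the stepsize}
We normalize the primal and the dual objective as
\begin{align*}
F(x)&:=f(x)+g(x)-f(u^*)-g(u^*),\\
G(y)&:=f^*(-y)+g^*(y)-f^*(-b^*)-g^*(b^*).
\end{align*}
Both are nonnegative, $F(u^*)=G(b^*)=0$, and $F(x)+G(y)$ is the duality gap.
A \emph{configuration} is a quadruple $(v,a,u,b)$ with $a\in\partial f(v)$ and $b\in\partial g(u)$. Its \emph{residuals} are $p=u-v$ and $d=a+b$.
If $p=0$, then $d\in\partial F(u)$. If $d=0$, then $p\in\partial G(b)$. We ask for a quantitative form of these two facts.

\begin{definition}\label{def:stable}
Let $\kappa\ge1$. The pair $(f,g)$ is \emph{$\kappa$-stable} if for every configuration there are $x,y\in\Hbs$ with
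\begin{equation}\label{eq:stable}
d\in\partial F(x),\quad\norm{x-u}\le\kappa\norm p,\qquad\qquad
p\in\partial G(y),\quad\norm{y-b}\le\kappa\norm d.
\end{equation}
\end{definition}

This is not an error bound, since $F$ and $G$ may be arbitrarily flat near their minimizers. It compares primal quantities with primal ones and dual quantities with dual ones.

\begin{remark}\label{rem:scaling}
Replace $f,g$ by $f(\sqrt t\,\cdot),g(\sqrt t\,\cdot)$, divide $u,v,p,x$ by $\sqrt t$, and multiply $a,b,d,y$ by $\sqrt t$.
This preserves~\eqref{eq:stable} and the values $F(x)$ and $G(y)$, and it turns a step of~\eqref{eq:DR} with stepsize $t$ into one with stepsize $1$.
\end{remark}

In the rest of this section, $\Hbs=\R^q$ and
\begin{equation}\label{eq:ridge}
f(x)=\ip{h,x}+\sum_if_i(\ip{c_i,x}),\qquad g(x)=\sum_jg_j(\ip{e_j,x}).
\end{equation}
The sums are finite, and $f_i,g_j:\R\to\R\cup\{+\infty\}$ are arbitrary proper, closed and convex functions. This is the setting of monotropic programming~\cite{Rock}.

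Call a pair of nonempty index sets $(I,J)$ \emph{independent} if the vectors $c_i$ $(i\in I)$ and $e_j$ $(j\in J)$ together form a linearly independent family.
Put $U_I:=\spn\{c_i:i\in I\}$ and $W_J:=\spn\{e_j:j\in J\}$.
Let $\theta\in(0,\pi/2]$ be the smallest angle between a nonzero vector of $U_I$ and one of $W_J$, over all independent pairs. If there is no such pair, let $\theta=\pi/2$. We set
\begin{equation}\label{eq:kappa}
\kappa:=1/\sin\theta.
\end{equation}
Equivalently, $\kappa$ is the smallest number $\ge1$ such that $\norm c\le\kappa\norm{c+e}$ for all independent pairs and all $c\in U_I$, $e\in W_J$.

\subsection{The linear case}
The next lemma is a variant of the bound on weighted projections in~\cite{Stewart,Todd}.

\begin{lemma}\label{lem:linear}
Suppose that the $c_i$ and $e_j$ together span $\R^q$. Let $A=\sum_i\alpha_ic_ic_i^T$ and $B=\sum_j\beta_je_je_j^T$ with $\alpha_i,\beta_j>0$. Then
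\[
\norm{(A+B)^{-1}A}\le\kappa,\qquad\norm{B(A+B)^{-1}}\le\kappa.
\]
\end{lemma}
\begin{proof}
The vector $(A+B)^{-1}Ap$ is a weighted least squares solution of the system $\ip{c_i,x}=\ip{c_i,p}$, $\ip{e_j,x}=0$.
By Cramer's rule and the Cauchy-Binet formula, a weighted least squares solution of a system of full column rank is a convex combination of the solutions of its nonsingular $q\times q$ subsystems~\cite{BT}.
Let $x$ solve such a subsystem, with index sets $I$ and $J$, and write $x=c+e$ with $c\in U_I$ and $e\in W_J$.
We have $\norm c\le\kappa\norm x$, also if $I$ or $J$ is empty. Thus
\[
\norm x^2=\ip{c,x}+\ip{e,x}=\ip{c,p}\le\kappa\norm x\norm p,
\]
which proves the first bound. The second follows by exchanging the two families and transposing.
\end{proof}

\subsection{The nonsmooth case}
\begin{theorem}\label{th:ridge}
Every pair of the form~\eqref{eq:ridge} is $\kappa$-stable with $\kappa$ from~\eqref{eq:kappa}.
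\end{theorem}
\begin{proof}
We may assume that the $c_i$ and $e_j$ span $\R^q$. Otherwise we add to the $c_i$ an orthonormal basis of the orthogonal complement of their joint span, with $f_i=0$, which does not change $\kappa$.

We prove the following claim. Given configurations $(v,a,u,b)$ and $(v',a',u',b')$ with residuals $(p,d)$ and $(p',d')$, there is a configuration $(v'',a'',u'',b'')$ with residuals $(p',d)$ and
\begin{equation}\label{eq:rectangle}
\norm{u''-u}\le\kappa\norm{p-p'},\qquad\norm{b''-b'}\le\kappa\norm{d-d'}.
\end{equation}
The claim implies the theorem. If the second configuration is $(u^*,-b^*,u^*,b^*)$, then $x=u''$ gives the first half of~\eqref{eq:stable} for the first configuration. If the first one is $(u^*,-b^*,u^*,b^*)$, then $y=b''$ gives the second half for the second configuration.

Assume first that all $f_i$ and $g_j$ are differentiable on $\R$ and strongly convex.
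Then $f(\cdot-p)+g$ is strongly convex, so the equation $\nabla f(u-p)+\nabla g(u)=d$ has a unique solution. Thus each pair of residuals belongs to exactly one configuration.
The difference quotients of $f_i'$ and $g_j'$ are positive. The difference of two configurations therefore satisfies $\Delta a=A\Delta v$ and $\Delta b=B\Delta u$ for some matrices as in Lemma~\ref{lem:linear}, and so
\[
(A+B)\Delta u=\Delta d+A\Delta p.
\]
If $\Delta d=0$, the lemma gives $\norm{\Delta u}\le\kappa\norm{\Delta p}$. If $\Delta p=0$, it gives $\norm{\Delta b}\le\kappa\norm{\Delta d}$. This proves~\eqref{eq:rectangle}.

In general, let $\delta>0$ and define $f^\delta$ by replacing each $f_i$ with
\[
\tau\mapsto\min_\sigma\Big\{f_i(\sigma)+\frac{(\tau-\sigma)^2}{2\delta}\Big\}+\frac\delta2\tau^2.
\]
Define $g^\delta$ in the same way.
The Moreau envelopes are continuous and increase to $f_i$ as $\delta\downarrow0$. Hence $f^\delta\to f$ pointwise, and $\liminf f^\delta(x_\delta)\ge f(x)$ whenever $x_\delta\to x$. That is, $f^\delta$ epi-converges to $f$, and likewise $g^\delta$ to $g$.
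By Attouch's theorem~\cite[Theorem~12.35]{RW}, epi-convergence of proper, closed and convex functions implies convergence of the graphs of their subdifferentials.
So every configuration of $(f,g)$ is a limit of configurations of $(f^\delta,g^\delta)$, and every cluster point of such configurations is a configuration of $(f,g)$.

Approximate the two given configurations in this way and apply the smooth case. By~\eqref{eq:rectangle}, the resulting $u''$ and $b''$ stay bounded as $\delta\downarrow0$. So do $v''$ and $a''$, since the residuals converge. Any cluster point proves the claim.
\end{proof}

\section{A descent estimate for the non-stationary DR method}\label{sec:descent}
In this section and the next, $(f,g)$ is any $\kappa$-stable pair on a Hilbert space.
For each $n\ge0$ we fix points $x^n,y^n$ as in~\eqref{eq:stable} for the configuration $(v^n,a^n,u^n,b^n)$. They are used only in the analysis. We write
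\begin{gather*}
F_n:=F(x^n),\qquad G_n:=G(y^n),\qquad X_n:=\norm{u^n-u^*}^2,\qquad Y_n:=\norm{b^n-b^*}^2,\\
\rho_n(t):=t\norm{d^n}^2+\norm{p^n}^2/t,\qquad\rho_n:=\rho_n(t_n).
\end{gather*}
Note that $2\norm{p^n}\norm{d^n}\le\rho_n(t)$ for every $t>0$.

The first lemma collects standard consequences of monotonicity, cf.~\cite{Svaiter,HY,LT}.

\begin{lemma}\label{lem:basic}
For $n\ge0$ we have $\ip{p^n,d^n}\ge0$ and
\begin{equation}\label{eq:fejer}
X_n/t_n+t_nY_n+\rho_n\le X_{n-1}/t_n+t_nY_{n-1}.
\end{equation}
Moreover, with $t=t_{n+1}$ and $r^i:=\sqrt t\,d^i+p^i/\sqrt t$,
\begin{equation}\label{eq:res-mono}
\rho_{n+1}(t)+\norm{r^{n+1}-r^n}^2\le\rho_n(t)\le\norm{r^n}^2.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:increments}, $\ip{p^n,d^n}=\ip{b^{n-1}-b^n,u^{n-1}-u^n}\ge0$. This also gives $\rho_i(t)\le\norm{r^i}^2$ for all $i\ge0$.
Again by~\eqref{eq:increments}, the right side of~\eqref{eq:fejer} exceeds the left side by twice the number
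\begin{multline*}
\ip{d^n,u^n-u^*}+\ip{p^n,b^n-b^*}\\
=\ip{a^n+b^*,v^n-u^*}+\ip{b^n-b^*,u^n-u^*}+\ip{p^n,d^n}\ge0.
\end{multline*}
For~\eqref{eq:res-mono} we may take $t=1$ by Remark~\ref{rem:scaling}.
Then $v^{n+1}-v^n=p^n-r^{n+1}$ and $a^{n+1}-a^n=r^{n+1}-d^n$. The monotonicity of $\partial f$ gives
\[
0\le2\ip{p^n-r^{n+1},r^{n+1}-d^n}=\rho_n(1)-\norm{r^{n+1}}^2-\norm{r^{n+1}-r^n}^2,
\]
and $\norm{r^{n+1}}^2\ge\rho_{n+1}(1)$ finishes the proof.
\end{proof}

By~\eqref{eq:increments} and~\eqref{eq:stable}, $\{u^n\}$ is a perturbed proximal point sequence for $F$, and $\{b^n\}$ is one for $G$. This lets us estimate the two separately.

\begin{lemma}\label{lem:separate}
For $n\ge0$,
\begin{align}
F_n&\le\sqrt{\rho_nX_n/t_n}+\tfrac\kappa2\rho_n, & G_n&\le\sqrt{\rho_nt_nY_n}+\tfrac\kappa2\rho_n,\label{eq:gap}\\
X_n&\le X_{n-1}+\kappa t_n\rho_n, & Y_n&\le Y_{n-1}+\kappa\rho_n/t_n.\label{eq:dist}
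\end{align}
\end{lemma}
\begin{proof}
Since $d^n\in\partial F(x^n)$ and $\norm{x^n-u^n}\le\kappa\norm{p^n}$,
\[
0\le F_n\le\ip{d^n,x^n-u^*}\le\ip{d^n,u^n-u^*}+\tfrac\kappa2\rho_n.
\]
This gives the bound on $F_n$. It also gives the bound on $X_n$, because $X_n\le X_{n-1}-2t_n\ip{d^n,u^n-u^*}$ by~\eqref{eq:increments}. The bounds on $G_n$ and $Y_n$ follow in the same way from $p^n\in\partial G(y^n)$.
\end{proof}

We now come to the main estimate. Fix
\[
k:=\lceil128\kappa\rceil\le129\kappa.
\]
The idea is to look at windows of $k$ steps. In such a window, either the residual drops noticeably, or the iterates move almost along a straight line. In the second case the objectives decrease by an amount of order $k\rho_n$, which outweighs the perturbations of order $\kappa\rho_n$. It will be essential that the primal and the dual gap may carry different weights.

\begin{theorem}[Descent over one block]\label{th:descent}
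Let $\alpha,\beta\in[1,4]$ and $\Psi_n:=\alpha F_n+\beta G_n+2k^2\rho_n$.
If $n\ge0$, $m\ge128k^2$ and $t_{n+1}=\dots=t_{n+m}\in[t_n/2,2t_n]$, then
\begin{equation}\label{eq:descent}
\Psi_{n+m}+\frac1{64}\sum_{i=n+1}^{n+m}\rho_i\le\Psi_n.
\end{equation}
\end{theorem}
\begin{proof}
We shift the indices so that $n=0$, and we scale so that the stepsize in the block is $1$. Put
\[
\Phi_i:=\alpha F_i+\beta G_i,\qquad z^i:=(u^i,b^i),\qquad r^i:=d^i+p^i,\qquad\sigma_i:=\rho_i(1).
\]
Then $\sigma_0\le2\rho_0$, and $\sigma_i=\rho_i=\norm{z^i-z^{i-1}}^2$ for $1\le i\le m$. By~\eqref{eq:res-mono}, $\sigma_0\ge\sigma_1\ge\dots\ge\sigma_m$.

\emph{Step 1: Comparison of two iterates.}
For $0\le i\le j\le m$, the subgradient inequalities and~\eqref{eq:stable} give
\begin{align*}
F_j-F_i&\le\ip{d^j,x^j-x^i}\le\ip{d^j,u^j-u^i}+\kappa\norm{d^j}\big(\norm{p^j}+\norm{p^i}\big),\\
G_j-G_i&\le\ip{p^j,y^j-y^i}\le\ip{p^j,b^j-b^i}+\kappa\norm{p^j}\big(\norm{d^j}+\norm{d^i}\big).
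\end{align*}
Both $2\norm{d^j}\norm{p^j}$ and $\norm{d^j}\norm{p^i}+\norm{p^j}\norm{d^i}$ are at most $\sigma_i$. Hence
\begin{equation}\label{eq:pair}
\Phi_j-\Phi_i\le\alpha\ip{d^j,u^j-u^i}+\beta\ip{p^j,b^j-b^i}+8\kappa\sigma_i.
\end{equation}
Since $\norm{z^j-z^i}\le(j-i)\sqrt{\sigma_0}$, it follows that
\begin{equation}\label{eq:short}
\Phi_j-\Phi_i\le(4k+8\kappa)\sigma_0\le5k\sigma_0\qquad\text{if } 0\le j-i\le k.
\end{equation}
For $j>i$ we have $d^j=u^{j-1}-u^j$, and therefore
\[
2\ip{d^j,u^j-u^i}\le\norm{u^{j-1}-u^i}^2-\norm{u^j-u^i}^2.
\]
The same holds with $p$ and $b$ in place of $d$ and $u$. We sum~\eqref{eq:pair} over $j=i+1,\dots,i+k$ and use $\alpha,\beta\ge1$. For $0\le i\le m-k$, this yields
\begin{equation}\label{eq:window}
\sum_{l=1}^k(\Phi_{i+l}-\Phi_i)\le-\tfrac12\norm{z^{i+k}-z^i}^2+8\kappa k\sigma_i.
\end{equation}

\emph{Step 2: The distance travelled in a window.}
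By~\eqref{eq:res-mono} and the Cauchy-Schwarz inequality, $\norm{r^{i+l}-r^i}^2\le k(\sigma_i-\sigma_{i+k})$ for $1\le l\le k$. By~\eqref{eq:increments},
\[
kr^i=(u^i-u^{i+k})+(b^i-b^{i+k})-\sum_{l=1}^k(r^{i+l}-r^i).
\]
Consequently,
\[
k^2\sigma_i\le k^2\norm{r^i}^2\le4\norm{z^{i+k}-z^i}^2+2k^3(\sigma_i-\sigma_{i+k}).
\]
We insert this into~\eqref{eq:window} and use $8\kappa k\le k^2/16$ to get
\begin{equation}\label{eq:window2}
\sum_{l=1}^k(\Phi_{i+l}-\Phi_i)\le-\frac{k^2}{16}\sigma_i+\frac{k^3}4(\sigma_i-\sigma_{i+k}).
\end{equation}

\emph{Step 3: Summation over all windows.}
We sum~\eqref{eq:window2} over $i=0,\dots,m-k$. The left side telescopes, and~\eqref{eq:short}, applied at both ends of the block, bounds it from below:
\[
\sum_{l=1}^k\sum_{j=0}^{l-1}(\Phi_{m-k+1+j}-\Phi_j)\ge\frac{k(k+1)}2\big(\Phi_m-\Phi_0-10k\sigma_0\big).
\]
On the right side, $\sum_i(\sigma_i-\sigma_{i+k})\le k\sigma_0$. Dividing by $k(k+1)/2\in[k^2/2,k^2]$, we find
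\[
\Phi_m-\Phi_0+\frac1{16}\sum_{i=0}^{m-k}\sigma_i\le\Big(10k+\frac{k^2}2\Big)\sigma_0\le k^2\sigma_0\le2k^2\rho_0.
\]
Finally, since $\sigma_i$ is nonincreasing and $m\ge128k^2\ge2k$,
\[
\frac1{16}\sum_{i=0}^{m-k}\sigma_i\ge\frac1{32}\sum_{i=1}^m\rho_i\ge2k^2\rho_m+\frac1{64}\sum_{i=1}^m\rho_i.
\]
The last two displays give~\eqref{eq:descent}.
\end{proof}

\section{A sweeping stepsize rule for DR methods}\label{sec:rule}
Our rule combines two observations:
\begin{itemize}
\item By~\eqref{eq:gap}, a very large stepsize makes the primal gap small, and a very small stepsize makes the dual gap small.
\item By Theorem~\ref{th:descent}, we can pass from a small to a large stepsize while $F_n+4G_n+2k^2\rho_n$ decreases from block to block. So only about a quarter of the primal gap that is removed can reappear as dual gap. On the way back, the weights are exchanged.
\end{itemize}
The stepsizes are defined as follows.
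\begin{enumerate}
\item Choose positive integers $m_1,m_2,\dots$, and set $t_0=1$.
\item For $s=1,2,\dots$, perform \emph{sweep} $s$. It consists of $2s-1$ blocks of $m_s$ iterations each, with the stepsizes
\begin{equation}\label{eq:rule}
t=2^{(-1)^{s+1}j},\qquad j=2-s,\ 3-s,\ \dots,\ s.
\end{equation}
\end{enumerate}
Neighboring blocks have stepsizes that differ by the factor $2$. Sweep $s$ stays in $[2^{-s},2^s]$, and it ends at $2^s$ for odd $s$ and at $2^{-s}$ for even $s$. The first $s$ sweeps contain $s^2$ blocks.
For $s\ge1$, let $N_s$ be the last index of the block with stepsize $1$ in sweep $s+1$. If all $m_s$ equal $m$, then $N_s=ms(s+1)$.

\begin{theorem}[Root-exponential convergence]\label{th:main}
Let $(f,g)$ be $\kappa$-stable, and run~\eqref{eq:DR} with the stepsizes~\eqref{eq:rule}.
Let $s_0\ge0$ be an integer such that $m_s\ge2^{24}\kappa^2$ for all $s>s_0$.
Then for $s\ge\max\{s_0,1\}$ and $n=N_s$,
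\[
\norm{p^n}^2+\norm{d^n}^2\le\varepsilon_s^2:=2^{s_0^2}\,(3/4)^{s-s_0}R^2.
\]
Moreover, $(u^n,b^n)$ is within distance $\kappa\varepsilon_s$ of a primal-dual pair whose duality gap is at most $2^{16}\kappa^2\varepsilon_s^2$.
In particular, for $0<\varepsilon\le R/2$, the number of iterations needed to reach $\norm{p^n}^2+\norm{d^n}^2\le\varepsilon^2$ is
\begin{enumerate}
\item[(i)] $\mathcal O\big(\kappa^2\log^2(R/\varepsilon)\big)$ if $m_s=\lceil2^{24}\kappa^2\rceil$;
\item[(ii)] $\mathcal O\big((\kappa^{4/\gamma}+\log(R/\varepsilon))^{2+\gamma}\big)$ if $m_s=\lceil s^\gamma\rceil$ for some $\gamma>0$.
\end{enumerate}
The implied constant is absolute in (i) and depends only on $\gamma$ in (ii).
\end{theorem}

In case (ii), one and the same stepsize sequence serves all stable pairs.

\begin{proof}
Let $n_s$ be the last index of sweep $s$, with $n_0=0$. We use Theorem~\ref{th:descent} with
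\[
\Psi^{(s)}_n:=\begin{cases}F_n+4G_n+2k^2\rho_n&\text{for odd }s,\\ 4F_n+G_n+2k^2\rho_n&\text{for even }s,\end{cases}
\]
and we set
\[
H_s:=\Psi^{(s+1)}_{n_s},\qquad Z_s:=2^{-s}\max\{X_{n_s},Y_{n_s}\},\qquad\lambda:=\frac1{384\kappa}.
\]

\emph{Step 1: Estimates within a sweep.}
Let $s>s_0$. Since $768\cdot129^2<2^{24}$, we have $m_s\ge768k^2$.
If $n$ is the last index of a block of sweep $s$, then summing~\eqref{eq:descent} over the blocks up to $n$ gives
\begin{equation}\label{eq:sweep}
\Psi_n^{(s)}+\frac1{64}\sum_{i=n_{s-1}+1}^n\rho_i\le H_{s-1}.
\end{equation}
Within a block, $\rho_i$ is nonincreasing by~\eqref{eq:res-mono}. So the sum is at least $m_s\rho_n$, and
\begin{equation}\label{eq:rho-small}
3k^2\rho_n\le\frac{192k^2}{m_s}H_{s-1}\le\tfrac14H_{s-1}.
\end{equation}
Throughout the sweep, $t_i$ and $1/t_i$ are at most $2^s$. Hence~\eqref{eq:dist} and~\eqref{eq:sweep} yield
\begin{equation}\label{eq:Z}
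Z_s\le\tfrac12Z_{s-1}+64\kappa H_{s-1}.
\end{equation}

\emph{Step 2: Contraction at the turning points.}
Let $s>s_0$ be odd and $n=n_s$, so that $t_n=2^s$. By~\eqref{eq:sweep}, $G_n\le H_{s-1}/4$. By~\eqref{eq:gap},
\[
4F_n\le4\sqrt{\rho_nZ_s}+2\kappa\rho_n\le\frac\lambda2Z_s+\Big(\frac8\lambda+2\kappa\Big)\rho_n\le\frac\lambda2Z_s+k^2\rho_n,
\]
where we used $8/\lambda+2\kappa=3074\kappa\le k^2$. Together with~\eqref{eq:rho-small}, this gives
\[
H_s=4F_n+G_n+2k^2\rho_n\le\tfrac12H_{s-1}+\tfrac\lambda2Z_s.
\]
For even $s$ we have $t_n=2^{-s}$, and the same bound on $H_s$ follows with the roles of $F_n$ and $G_n$ exchanged. Now~\eqref{eq:Z} and $96\kappa\lambda=1/4$ imply
\begin{equation}\label{eq:contraction}
H_s+\lambda Z_s\le\tfrac12H_{s-1}+\tfrac{3\lambda}2\big(\tfrac12Z_{s-1}+64\kappa H_{s-1}\big)=\tfrac34(H_{s-1}+\lambda Z_{s-1}).
\end{equation}

\emph{Step 3: The first $s_0$ sweeps.}
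Put $K_n:=X_n/t_n+t_nY_n+\rho_n$. By~\eqref{eq:fejer}, $K_0\le R^2$, and $K_n$ grows by at most the factor $2$ per block. So $K_n\le2^{s_0^2}R^2$ for $n=n_{s_0}$.
At this index, $Z_{s_0}\le K_n$, and $F_n+G_n\le2\kappa K_n$ by~\eqref{eq:gap}. Therefore
\[
H_{s_0}+\lambda Z_{s_0}\le(8\kappa+2k^2+1)K_n\le3k^2\,2^{s_0^2}R^2.
\]
With~\eqref{eq:contraction} we conclude that $H_s\le3k^2\varepsilon_s^2$ for all $s\ge s_0$.

\emph{Step 4: Conclusion.}
The index $n=N_s$ ends a block of sweep $s+1$, and $t_n=1$. By~\eqref{eq:rho-small} and~\eqref{eq:sweep},
\[
\norm{p^n}^2+\norm{d^n}^2=\rho_n\le\varepsilon_s^2,\qquad F_n+G_n\le3k^2\varepsilon_s^2\le2^{16}\kappa^2\varepsilon_s^2.
\]
By~\eqref{eq:stable}, $(x^n,y^n)$ is within distance $\kappa\varepsilon_s$ of $(u^n,b^n)$.
We have $\varepsilon_s\le\varepsilon$ for some $s=\mathcal O(s_0^2+\log(R/\varepsilon))$.
In case (i) we take $s_0=0$, and $N_s=\mathcal O(\kappa^2s^2)$.
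In case (ii) we take $s_0=\lceil(2^{24}\kappa^2)^{1/\gamma}\rceil$, and $N_s=\mathcal O(s^{2+\gamma})$.
\end{proof}

\begin{remark}
For $s_0=0$, the proof of the residual bound does not use the number of blocks in a sweep. One may insert further blocks of length $m_s$ into sweep $s$, as long as the stepsizes stay in $[2^{-s},2^s]$ and neighboring ones differ by at most the factor $2$. These stepsizes can come from a heuristic such as the quotient rule of~\cite{LT}. If at most half of the blocks of each sweep are inserted ones, the bound (i) is preserved.
\end{remark}

If $F$ and $G$ grow quadratically, then sweeps of a fixed width give a linear rate. Assume that for some $0<\mu<L$,
\begin{equation}\label{eq:PL}
F(x)\le\norm d^2/\mu\ \text{ for } d\in\partial F(x),\qquad G(y)\le L\norm p^2\ \text{ for } p\in\partial G(y).
\end{equation}
This holds, for instance, if one of $f,g$ is $\mu$-strongly convex and one of them has an $L$-Lipschitz gradient.

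\begin{theorem}\label{th:linear-rate}
Let $(f,g)$ be $\kappa$-stable and satisfy~\eqref{eq:PL}. Let $\ell=\lceil\log_2(L/\mu)\rceil$, $m\ge2^{24}\kappa^2$ and $t_0=1/L$.
Use blocks of length $m$, and alternately double the stepsize $\ell$ times and halve it $\ell$ times. Then for $s\ge1$,
\[
\rho_{m\ell s}\le2^{-s}\big(L\norm{u^{-1}-u^*}^2+\norm{b^{-1}-b^*}^2/L\big).
\]
\end{theorem}
\begin{proof}
Define $H_s$ as before, with $n_s=m\ell s$. The estimates~\eqref{eq:sweep} and~\eqref{eq:rho-small} remain valid.
Let $n=n_s$. For odd $s$ we have $t_n\ge1/\mu$, so $F_n\le\rho_n$ by~\eqref{eq:PL}. For even $s$ we have $t_n=1/L$, so $G_n\le\rho_n$.
In both cases $H_s\le H_{s-1}/4+(4+2k^2)\rho_n\le H_{s-1}/2$.
As in Step~3 above, $H_0\le3k^2K_0\le3k^2(LX_{-1}+Y_{-1}/L)$. The claim now follows from~\eqref{eq:rho-small}.
\end{proof}

Thus $\mathcal O(\kappa^2\lceil\log_2(L/\mu)\rceil)$ iterations gain one digit. A constant stepsize can need on the order of $\sqrt{L/\mu}$ iterations even for $\kappa=1$. To see this, take $f(x)=\tfrac\mu2x_1^2+\tfrac L2x_2^2$ in Section~\ref{sec:motivating}. Then $\xi_n$ and $\eta_n$ contract by the factors $1/(1+t\mu)$ and $tL/(1+tL)$.

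\section{Application to ADMM}\label{sec:admm}
We turn to the constrained problem
\begin{equation}\label{eq:constrained}
\min_{\xi,\eta}\big\{\varphi(\xi)+\psi(\eta)\ \mid\ D\xi+E\eta=h\big\},
\end{equation}
where $D$ and $E$ are matrices, and $\varphi(\xi)=\sum_i\varphi_i(\xi_i)$ and $\psi(\eta)=\sum_j\psi_j(\eta_j)$ are proper, closed and convex. With penalties $t_n$, ADMM reads
\begin{equation}\label{eq:admm}
\left\{\begin{aligned}
\xi^n&\in\argmin_\xi\Big\{\varphi(\xi)-\ip{w^{n-1},D\xi}+\tfrac{t_n}2\norm{D\xi+E\eta^{n-1}-h}^2\Big\},\\
\eta^n&\in\argmin_\eta\Big\{\psi(\eta)-\ip{w^{n-1},E\eta}+\tfrac{t_n}2\norm{D\xi^n+E\eta-h}^2\Big\},\\
w^n&=w^{n-1}-t_n(D\xi^n+E\eta^n-h).
\end{aligned}\right.
\end{equation}
We assume that the subproblems have solutions and that the Lagrangian of~\eqref{eq:constrained} has a saddle point $(\xi^*,\eta^*,w^*)$. We also assume $E^Tw^{-1}\in\partial\psi(\eta^{-1})$, which holds after one preliminary iteration.

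\begin{theorem}\label{th:admm}
Let $\kappa$ be the constant~\eqref{eq:kappa} for the columns $c_i$ of $D$ and the columns $e_j$ of $E$.
Run~\eqref{eq:admm} with the penalties~\eqref{eq:rule} and $m_s=m\ge2^{24}\kappa^2$. Then for $s\ge1$ and $n=ms(s+1)$,
\begin{multline*}
\norm{D\xi^n+E\eta^n-h}^2+\norm{E(\eta^n-\eta^{n-1})}^2\\
\le(3/4)^s\big(\norm{w^{-1}-w^*}^2+\norm{E(\eta^{-1}-\eta^*)}^2\big).
\end{multline*}
With $m_s=\lceil s^\gamma\rceil$, the bound (ii) of Theorem~\ref{th:main} holds for these two residuals.
\end{theorem}

The proof is in Appendix~\ref{app:admm}. The two terms on the left control the usual primal and dual residuals of ADMM. Neither the penalties nor the rate depend on $\varphi$, $\psi$ or $h$.

\section{Examples and lower bounds}\label{sec:examples}

\subsection{Examples}

\subsubsection{Regression, classification and quadratic programs}
Convex quadratic functions, indicator functions of polyhedra, $\ell^1$-norms, and hinge and logistic losses all have the form~\eqref{eq:ridge}.
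Theorems~\ref{th:ridge} and~\ref{th:main} therefore apply to the five problem families on which ADMM is tested in~\cite{LT}: elastic net, LASSO, quadratic programming, logistic regression and support vector machines.
For the LASSO with $f(x)=\alpha\norm x_1$ and $g(x)=\tfrac12\norm{Kx-h}^2$, the constant $\kappa$ depends only on $K$.

\subsubsection{Problems on graphs}
Consider a graph with $q$ vertices, and let $f(x)=\sum_if_i(x_i)$ and $g(x)=\sum_{ij}g_{ij}(x_i-x_j)$, where the second sum runs over the edges.
This covers anisotropic total variation denoising with any separable convex data term, isotonic regression, and obstacle problems for the graph $p$-Laplacian.

For an independent pair $(I,J)$, the edges in $J$ form a forest, and each tree, possibly a single vertex, contains at most one vertex of $I$.
A vector $e\in W_J$ sums to zero on each tree. So for $c\in U_I$, the sum of $c+e$ over the tree containing $i\in I$ is the $i$-th entry of $c$.
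The Cauchy-Schwarz inequality gives $\norm c^2\le q\norm{c+e}^2$. Hence $\kappa\le\sqrt q$, and $\mathcal O(q\log^2(R/\varepsilon))$ iterations suffice for every graph and all convex $f_i$ and $g_{ij}$.

\subsubsection{Network flows with convex costs}
Let $f$ be a separable convex cost on the $q$ arcs of a network, and let $g$ be the indicator function of the flow conservation equations. This includes discrete optimal transport, with or without an entropy term.
The $c_i$ are coordinate vectors and the $e_j$ are rows of the incidence matrix.
An independent family can be completed by coordinate vectors to a basis whose matrix is totally unimodular. The inverse of this matrix has entries in $\{0,\pm1\}$, so its norm is at most $q$.
The nonzero entries of $c\in U_I$ are among the coefficients of $c+e$ in this basis. Hence $\kappa\le q$, and $\mathcal O(q^2\log^2(R/\varepsilon))$ iterations suffice.

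\subsection{Lower bounds}
\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(i)] For every $N\ge1$ there are a pair~\eqref{eq:ridge} with $\kappa=1$ and a starting point with $R>0$ such that, for all stepsizes and all $0\le n<N$,
\[
\norm{p^n}^2+\norm{d^n}^2\ge e^{-20\sqrt N}R^2.
\]
\item[(ii)] Let any vectors $c_i,e_j$ with $\kappa>1$ be given. There is a pair~\eqref{eq:ridge} with these vectors such that, for every stepsize sequence and every $n\ge0$, some starting point with $R>0$ gives
\[
\norm{p^n}^2+\norm{d^n}^2\ge\kappa^{-2}(1-\kappa^{-2})^{n+1}R^2.
\]
For the direct sum of two copies of this pair, which has the same $\kappa$, a single starting point works for all stepsizes and all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $q=\lceil\sqrt N\rceil$, $\lambda_j=2^{-j}$, and $f(x)=g(x)=\tfrac12\sum_{j=1}^q\lambda_jx_j^2$. Start at $u^{-1}=(1,\dots,1)$, so that $R^2\le2q$.
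A step with stepsize $t$ multiplies $u_j$ by $e^{-\omega(t\lambda_j)}$, where
\[
0\le\omega(x):=\log\frac{(1+x)^2}{1+x^2}\le2\min\{x,1/x\}.
\]
We have $\sum_j\omega(t\lambda_j)\le8$ for every $t$. After at most $N$ steps, some $j$ therefore has $u_j^n\ge e^{-8N/q}$.
Since $2\lambda_ju_j^n=d_j^n+\lambda_jp_j^n$, it follows that
\[
\norm{p^n}^2+\norm{d^n}^2\ge2(\lambda_ju_j^n)^2\ge\frac{R^2}{q\,4^q}\,e^{-16N/q}.
\]
Now use $q\,4^q\le e^{2q}$ and $\sqrt N\le q\le2\sqrt N$.

(ii) Choose an independent pair $(I,J)$ and unit vectors $c\in U_I$, $e\in W_J$ with $\ip{c,e}=\cos\theta$.
Let $f$ and $g$ be the indicator functions of $U_I^\perp$ and $W_J^\perp$, which have the form~\eqref{eq:ridge}, and let $u^*=b^*=0$.
As $\theta$ is minimal, the projection of $e$ onto $U_I$ is $c\cos\theta$, and that of $c$ onto $W_J$ is $e\cos\theta$. So the iteration leaves the plane $\spn\{c,e\}$ invariant.

Let $e'$ be a unit vector in this plane that is orthogonal to $e$, and write $u=\xi e'$ and $b=\eta e$.
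A step with stepsize $t$ rotates $(\xi,t\eta)$ by the angle $\pm\theta$ and multiplies it by $\cos\theta$.
As a map of $(\xi,\eta)$, it has the determinant $\cos^2\theta$ for every $t$.
The product $M$ of the first $n+1$ steps thus satisfies
\[
\norm M_F^2\ge2|\det M|=2\cos^{2n+2}\theta,
\]
where $\norm\cdot_F$ is the Frobenius norm.
So $\norm{u^n}^2+\norm{b^n}^2\ge R^2\cos^{2n+2}\theta$ for one of the starting points $(\xi,\eta)=(1,0)$ and $(0,1)$. The same bound holds for two copies started at these two points.
Finally, $v^n$ lies in the plane and is orthogonal to $c$, and $a^n$ is a multiple of $c$. Hence $\norm{p^n}\ge\norm{u^n}\sin\theta$ and $\norm{d^n}\ge\norm{b^n}\sin\theta$.
\end{proof}

In the worst case, every stepsize rule, adaptive or not, thus needs $\Omega(\log^2(R/\varepsilon))$ iterations for $\kappa=1$, and $\Omega(\kappa^2\log(R/(\kappa\varepsilon)))$ iterations for $\kappa\ge2$.
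Moreover, for each family of linear forms with $\kappa\ge2$ and for $\varepsilon\le R/\kappa^2$, the rule~\eqref{eq:rule} is optimal among all predetermined stepsize sequences up to one factor $\log(R/\varepsilon)$.

\section{Conclusion}
For sums of convex functions of linear forms, we have determined what the stepsizes of the DR method and of ADMM can achieve in the worst case, up to one logarithm.
A predetermined sequence makes every such problem about as easy as the worst pair of subspaces that can be built from its linear forms.
The resulting rate is root-exponential, and this order is optimal. It cannot be reached with stepsizes that settle at a limit.

Several questions remain open. We do not know whether the product $\kappa^2\log^2(1/\varepsilon)$ is necessary, since our lower bounds treat the two factors separately.
The proof uses function values, so it does not cover general monotone operators.
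Theorem~\ref{th:ridge} does not cover isotropic total variation or semidefinite constraints.
Finally, a practical version of the rule would need much shorter blocks, perhaps with lengths chosen from the observed residuals.

\appendix
\section{The proof of Theorem~\ref{th:admm}}\label{app:admm}
We use the classical correspondence between ADMM and the DR method on the dual problem. For varying penalties it is derived in~\cite{LT}. Let
\[
f(x):=\varphi^*(D^Tx)-\ip{h,x},\qquad g(x):=\psi^*(E^Tx).
\]
Since $\varphi^*$ and $\psi^*$ are separable, this pair has the form~\eqref{eq:ridge} with the columns of $D$ and $E$.
The saddle point gives the solution $(u^*,b^*)=(w^*,E\eta^*)$. By Theorem~\ref{th:ridge}, the pair is $\kappa$-stable. Put
\[
u^n:=w^n,\quad b^n:=E\eta^n,\quad a^n:=D\xi^n-h,\quad v^n:=w^{n-1}-t_n(a^n+b^{n-1}).
\]
The optimality conditions of the two subproblems in~\eqref{eq:admm} are $D^Tv^n\in\partial\varphi(\xi^n)$ and $E^Tu^n\in\partial\psi(\eta^n)$. They imply $a^n\in\partial f(v^n)$ and $b^n\in\partial g(u^n)$. In the same way, $b^{-1}\in\partial g(u^{-1})$.
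The two equations in~\eqref{eq:DR} follow from the definition of $v^n$ and the update of $w^n$. The residuals are
\[
d^n=D\xi^n+E\eta^n-h,\qquad p^n=t_nE(\eta^{n-1}-\eta^n).
\]
Since $t_n=1$ for $n=N_s$, the claims follow from Theorem~\ref{th:main}. \hfill$\square$

\end{document}
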